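\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\ent}{\mathbb Z}
\newcommand{\nat}{\mathbb N}
\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\p}{{\widehat p}}
\newcommand{\pplus}{{\p\,^+}}
\newcommand{\pminus}{{\p\,^-}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\sgn}{sgn}

\title{The least dissemination threshold for strong-majority bootstrap percolation on graphs of bounded degree}
\author{Claude}
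\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $r$-majority bootstrap percolation, each vertex of a graph starts active with probability $p$, and a vertex $v$ is activated once it has $(\deg(v)+r)/2$ or more active neighbours. For every $r\ge1$ and every bound on the degrees, we determine exactly how small $p$ can be if the whole graph is to become active with non-vanishing probability. If $d=r+2k$ with $k\ge1$, the answer for maximum degree $d$ or $d+1$ is
\[
p^*=1-\inf_{0<x\le1}\frac{dx^2}{2\,\ex(\Bin(d,x)-k)_+}.
\]
Below $p^*$, every such graph keeps a linear number of inactive vertices, except with exponentially small probability. Above $p^*$, suitable $d$-regular graphs become fully active with probability bounded away from zero, and others become active with high probability outside a set of arbitrarily slowly growing size. For $k\ge2$, all extremal graphs are locally tree-like. A conjecture of Rapaport, Suchan, Todinca and Verstra\"ete, disproved for large $d$ by Mitsche, P\'erez-Gim\'enez and Pra{\l}at, turns out to hold precisely for $d\le4$. The lower bound rests on a new correlation inequality that compares an arbitrary graph with the regular tree.
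\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite graph and let $j\in\nat$. The \emph{bootstrap percolation} process $\B_j(G;p)$ starts from a random set $A\subseteq V$ of \emph{active} vertices, which contains each vertex independently with probability $p$. From then on, a vertex is activated as soon as $j$ of its neighbours are active, and it stays active for good. We write $I$ for the set of vertices that are never activated, and say that the process \emph{disseminates} if $I=\emptyset$.

The model is due to Chalupa, Leath and Reich~\cite{CLR}. The density at which dissemination sets in has been located for grids~\cite{Holroyd,BBDM}, trees~\cite{BPP} and random regular graphs~\cite{BP}, and, under the majority rule, for hypercubes and high-dimensional tori~\cite{BBM,KP}. In all of this work the graph is given. We study the extremal problem, in which only a bound on the degrees is given and one asks how low the threshold can be.

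\paragraph{Strong-majority model.}
For $r\in\nat$, the \emph{$r$-majority} process $\M_r(G;p)$ of Mitsche, P\'erez-Gim\'enez and Pra{\l}at~\cite{MPP} starts in the same way, but a vertex $v$ needs at least $(\deg(v)+r)/2$ active neighbours. Equivalently, a vertex of degree $D$ is activated once at most
\[
k_D=\lfloor (D-r)/2\rfloor
\]
of its neighbours are inactive. Hence $I$ is the largest set $S\subseteq V\setminus A$ in which each vertex $v$ has more than $k_{\deg(v)}$ neighbours. The case $r=1$ is the \emph{strict majority} model. For a sequence of graphs of increasing order, let $\pminus$ be the supremum of the $p$ for which dissemination fails a.a.s.,\footnote{\emph{Asymptotically almost surely}, that is, with probability tending to $1$ along the sequence.} and let $\pplus$ be the infimum of the $p$ for which it occurs a.a.s.

The extremal problem was raised, for strict majority, by Rapaport, Suchan, Todinca and Verstra\"ete~\cite{RSTV}. They proved that $d$-regular graphs have $\pminus\ge1/d$ for odd $d$ and $\pminus\ge2/d$ for even $d$, and that cubic graphs have $\pminus\ge1/2$. The last bound agrees with the critical probability of the random $d$-regular graph, which by Balogh and Pittel~\cite{BP} is
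\begin{equation}\label{eq:BP}
\p(d)=1-\inf_{0<y\le1}\frac{y}{\pr\big(\Bin(d-1,y)\ge\lfloor (d-1)/2\rfloor\big)}.
\end{equation}
This led them to propose that random regular graphs are optimal in every degree.

\begin{conj}[\cite{RSTV}]\label{conj}
For $d\ge3$ and $r=1$, every sequence of $d$-regular graphs of increasing order satisfies $\pminus\ge\p(d)$.
\end{conj}

Graphs with a universal vertex were studied in~\cite{RSTV,Kiwi}, and they do not bring the threshold close to $0$. Conjecture~\ref{conj} was then disproved for all large $d$ in~\cite{MPP}. By adding random perfect matchings to a long-range lattice, the authors of that paper obtained $d$-regular graphs with $\pplus=O((r+\log d)/d)$, whereas $\p(d)\to1/2$. To our knowledge, the published bounds for $r=1$ have remained a factor of order $\log d$ apart, and the least value of $\pminus$ was not known for any $d\ge5$. We determine it for all $d$ and $r$, and show that irregular graphs do no better.

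\paragraph{Notation and results.}
Graphs are simple unless stated otherwise, $e(S)$ is the number of edges spanned by $S$, and $y_+=\max\{y,0\}$. Throughout the paper we fix $r,k\in\nat$, and put
\[
d=r+2k,\qquad j=d-k,\qquad q=1-p,\qquad g(y)=\pr(\Bin(d-1,y)\ge k).
\]
On a $d$-regular graph, $\M_r$ and $\B_j$ are the same process. Define
\begin{equation}\label{eq:pstar}
q^*=\inf_{0<x\le1}\frac{dx^2}{2\,\ex(\Bin(d,x)-k)_+}
\qquad\text{and}\qquad p^*=p^*(d,r)=1-q^*.
\end{equation}
We will often use the identity
\begin{equation}\label{eq:integral}
\ex(\Bin(d,x)-k)_+=d\int_0^x g(y)\,dy,
\end{equation}
which follows by differentiating in $x$. If $k=1$, it gives $q^*=1/(d-1)$. If $k\ge2$, then $g(y)=O(y^2)$, and so the infimum in~\eqref{eq:pstar} is attained.

\begin{thm}\label{thm:main}
The following hold for the $r$-majority process.
\begin{itemize}
\item[(a)] For every $p<p^*$ there is $c>0$ such that $\pr(|I|\le cn)\le e^{-cn}$ on every graph with $n$ vertices and maximum degree at most $d+1$.
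\item[(b)] There is a sequence of $d$-regular graphs of increasing order on which, for every $p>p^*$, the probability of dissemination is bounded away from $0$.
\item[(c)] Given any function $\omega$ tending to infinity, there are $d$-regular graphs $G_n$ of increasing order and sets $E_n\subseteq V(G_n)$ with $|E_n|\le\omega(|V(G_n)|)$ such that, for every $p>p^*$, a.a.s.\ $I\subseteq E_n$.
\end{itemize}
In particular, the minimum of $\pminus$ over all sequences of graphs of maximum degree at most $d+1$ equals $p^*$, and it is attained by $d$-regular graphs.
\end{thm}

\begin{remark}\hspace{0cm}
\begin{enumerate}
\item
The theorem covers every degree bound $\Delta\ge r+2$, since one of $\Delta$ and $\Delta-1$ has the parity of $r$. For $\Delta\le r+1$ the problem is trivial, as an initially inactive edge or isolated vertex is never activated. On $\Delta$-regular graphs with $\Delta\not\equiv r\pmod 2$ we have $\M_r=\M_{r+1}$, so the theorem settles that class too.
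\item
We always have
\begin{equation}\label{eq:bounds}
\frac rd<p^*\le\frac r{d-1}.
\end{equation}
For the first inequality, take $x=2k/d$ in~\eqref{eq:pstar} and use $\ex(\Bin(d,x)-k)_+>dx-k$. For the second, note that $(X-2k)(X-2k+1)\ge0$ for integer $X$. This gives $(X-k)_+\le X(X-1)/(4k-2)$, and so $q^*\ge(2k-1)/(d-1)$. Thus, for $0<p<1$, the least degree that allows dissemination with non-vanishing probability lies between $r/p$ and $r/p+3$.
\item
If $E_n$ is added to the initially active set, then~(c) gives a.a.s.\ dissemination. Our proof has $E_n=\emptyset$ when $k=1$. For $k\ge2$, we do not claim that $E_n$ can be dispensed with, and we do not determine the least value of $\pplus$.
\end{enumerate}
\end{remark}

The first consequence decides Conjecture~\ref{conj} in each degree.

\begin{cor}\label{cor:conj}
Conjecture~\ref{conj} is true for $d\in\{3,4\}$ and false for every $d\ge5$.
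\end{cor}
\begin{proof}[Proof (assuming Theorem~\ref{thm:main})]
On $d$-regular graphs, strict majority is the $r$-majority process with $r=1$ for odd $d$ and $r=2$ for even $d$. Then $k=\lfloor(d-1)/2\rfloor$, and~\eqref{eq:BP} says that $\widehat q=1-\p(d)$ is the infimum of $y/g(y)$. If $d\le4$, then $k=1$ and $\widehat q=1/(d-1)=q^*$. If $d\ge5$, then $k\ge2$, so the inequality $g(y)\le y/\widehat q$ is strict for small $y>0$. Integrating it up to a minimizer $x$ of~\eqref{eq:pstar} gives $q^*>\widehat q$.
\end{proof}

The first few values, rounded where necessary, are as follows.
\[
\begin{array}{l|ccccc}
d&3&4&5&6&7\\\hline
\text{random $d$-regular graph}&1/2&2/3&0.275&0.397&0.269\\
\text{best $d$-regular graphs}&1/2&2/3&0.204&0.343&0.143
\end{array}
\]

Our second theorem shows that the conjecture did predict the local structure of the extremal graphs correctly.

\begin{thm}\label{thm:stable}
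Suppose that $k\ge2$. For every $\alpha>0$ and $\ell\ge3$ there is $c>0$ with the following property. Let $G$ have $n$ vertices and maximum degree at most $d+1$, and suppose that at least $\alpha n$ vertices have degree other than $d$ or lie on a cycle of length at most $\ell$. Then $\pr(|I|\le cn)\le e^{-cn}$ in $\M_r(G;p^*+c)$.
\end{thm}

So, for $k\ge2$, any graphs of maximum degree at most $d+1$ that disseminate with probability bounded away from $0$ at every $p>p^*$ converge locally to the $d$-regular tree, as random regular graphs do. The entire difference between the two rows of the table comes from global geometry.

\paragraph{Methods and related work.}
The main new ingredient is the inequality
\begin{equation}\label{eq:bethe}
\frac1n\,\ex\max_{S\subseteq V\setminus A}\big\{e(S)-k|S|\big\}\ \ge\ \max_{0\le x\le1}\Big\{q\,\ex(\Bin(d,x)-k)_+-\frac{dx^2}2\Big\},
\end{equation}
which we prove for \emph{every} $d$-regular graph on $n$ vertices. The right-hand side is the Bethe formula. Expressions of this kind give the limiting value on locally tree-like graphs (see Lelarge~\cite{Lelarge} and Anantharam and Salez~\cite{AS}), and $p^*$ is the analogue of the Maxwell threshold in coding theory~\cite{MMU}. Ruozzi~\cite{Ruozzi} used a variant of the four functions theorem to prove Bethe lower bounds for attractive models with fixed external fields. His comparison is with covers of $G$ to which the fields are copied, so it does not give~\eqref{eq:bethe}, where the tree carries independent randomness at every vertex. We replace edges by independent random fields, as in the interpolation method~\cite{FL}. That method averages over a random graph. Here the graph is arbitrary, and the four functions theorem tells us which replacement to make at each edge.

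The construction uses \emph{spatial coupling}, which was shown to reach the Maxwell threshold for codes by Kudekar, Richardson and Urbanke~\cite{KRU}. It was applied to peeling processes by Hassani, Macris and Urbanke~\cite{HMU} and by Walzer~\cite{Walzer}. In those settings a boundary with lower degrees starts a wave that crosses the graph. A regular graph has no such boundary. We start the wave from a rare local event, as is done in~\cite{MPP}, and pass it through a chain of coupled graphs of geometrically increasing size.

\paragraph{Organization of the paper.}
Section~\ref{sec:dense} contains the lower bound and the proof of Theorem~\ref{thm:stable}. Section~\ref{sec:wave} analyses the recursion that describes the wave, and Section~\ref{sec:amp} turns it into finite graphs that multiply an activation signal. In Section~\ref{sec:sources} we supply the initial signal and complete the proof of Theorem~\ref{thm:main}.

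\section{Dense subgraphs}\label{sec:dense}

The obstruction to dissemination that we look for is a set of inactive vertices spanning too many edges. For a graph $G$ and $h\in\ent^V$, let
\[
\Phi(G,h)=\max_{S\subseteq V}\Big\{e(S)+\sum_{v\in S}h_v\Big\}.
\]
We call $h_v$ the \emph{field} at $v$. The process $\M_r(G;p)$ corresponds to the independent random fields
\begin{equation}\label{eq:field}
h_v=\begin{cases}-k_{\deg(v)}&\text{if }v\notin A,\\ -\deg(v)-1&\text{if }v\in A.\end{cases}
\end{equation}
For $d$-regular $G$, this makes $\Phi(G,h)$ the maximum on the left of~\eqref{eq:bethe}.

We use two standard tools. McDiarmid's inequality~\cite{McD} states that a function of $n$ independent variables, each of which can change its value by at most $C$, deviates from its mean by $t$ or more in a given direction with probability at most $\exp(-2t^2/(nC^2))$. The four functions theorem of Ahlswede and Daykin~\cite{AD} implies that, for a product measure on a finite product of finite totally ordered sets and any two events $\mathcal A,\mathcal B$,
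\begin{equation}\label{eq:AD}
\pr(\mathcal A)\,\pr(\mathcal B)\le\pr(\mathcal A\vee\mathcal B)\,\pr(\mathcal A\wedge\mathcal B).
\end{equation}
Here $\mathcal A\vee\mathcal B$ and $\mathcal A\wedge\mathcal B$ consist of the coordinatewise maxima $a\vee b$ and minima $a\wedge b$, over all $a\in\mathcal A$ and $b\in\mathcal B$.

\begin{lem}\label{lem:core}
For every $\mu>0$ there is $c=c(\mu,d)>0$ with the following property. If $G$ has $n$ vertices and maximum degree at most $d+1$, and the fields~\eqref{eq:field} satisfy $\ex\Phi(G,h)\ge\mu n$, then $\pr(|I|\le cn)\le e^{-cn}$.
\end{lem}
\begin{proof}
Let $S$ be an inclusion-minimal maximizer for $\Phi(G,h)$. Each $v\in S$ has more than $-h_v$ neighbours in $S$, since otherwise it could be removed. Hence $S\cap A=\emptyset$ and $S\subseteq I$. Moreover $e(S)\le(d+1)|S|/2$ and $h_v\le(r+1)/2$, so $\Phi(G,h)\le d|I|$. The initial state of one vertex affects $\Phi(G,h)$ by at most $2d$. McDiarmid's inequality now gives $\pr(|I|\le\mu n/(2d))\le\exp(-\mu^2n/(8d^2))$.
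\end{proof}

The next lemma is the key step. It allows us to trade an edge for independent fields at its two ends, however strongly these ends are correlated through the rest of the graph.

\begin{lem}\label{lem:cut}
Let $uv$ be an edge of a graph $G$, let the fields $h$ be independent integer random variables taking finitely many values, and let $x\in[0,1]$. Let $h^{s,t}$ be obtained by adding independent Bernoulli variables of means $s$ and $t$ to $h_u$ and $h_v$, respectively. Then
\[
\ex\Phi(G,h)\ge\ex\Phi(G-uv,h^{s,t})-st
\]
for at least one pair $(s,t)\in\{(x,x),(x,1),(1,x)\}$.
\end{lem}
\begin{proof}
Write $F(h)=\Phi(G-uv,h)$, and let $\one_z$ be the unit vector at a vertex $z$. The increment $F(h+\one_z)-F(h)$ is $0$ or $1$, and it is non-decreasing in $h$. To see the latter, let $h\le h'$, and let $S$ and $S'$ be maximizers for $h+\one_z$ and $h'$. Use $S\cup S'$ as a candidate for $h'+\one_z$ and $S\cap S'$ as a candidate for $h$. Since $e(S)+e(S')\le e(S\cup S')+e(S\cap S')$, we obtain
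\[
F(h+\one_z)+F(h')\le F(h'+\one_z)+F(h).
\]

Now put
\[
X=F(h+\one_u)-F(h),\qquad Y=F(h+\one_v)-F(h),\qquad Z=F(h+\one_u+\one_v)-F(h).
\]
The quantities $X$, $Y$, $Z-X$ and $Z-Y$ are increments as above, and $Z-X\ge Y$. Hence the \emph{type} $(X,Y,Z)$ of $h$ is one of
\[
(1,1,2),\qquad(1,0,1),\qquad(0,1,1),\qquad(0,0,0),\qquad(0,0,1).
\]
Let $\alpha,\beta,\beta',\gamma$ be the probabilities of the first four types, in this order.

Suppose that $h$ has type $(1,0,1)$ and $h'$ has type $(0,1,1)$. At $h\vee h'$ we have $X=Y=1$, so the type is $(1,1,2)$. At $h\wedge h'$ we have $X=0$ by comparison with $h'$, and $Z-X=0$ by comparison with $h$, so the type is $(0,0,0)$. Therefore~\eqref{eq:AD} gives
\begin{equation}\label{eq:det}
\beta\beta'\le\alpha\gamma.
\end{equation}

As all values are integers, $\Phi(G,h)-F(h)$ equals $1$ if some maximizer for $F(h)$ contains both $u$ and $v$, and equals $0$ otherwise. Such a maximizer exists exactly when $Z=2$. Consequently,
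\begin{align*}
\Lambda(s,t)&:=\ex\Phi(G,h)-\ex F(h^{s,t})+st\\
&=\pr(Z=2)-\ex\big[s(1-t)X+(1-s)tY+stZ\big]+st\\
&=\alpha(1-s)(1-t)-\beta s(1-t)-\beta'(1-s)t+\gamma st,
\end{align*}
where the fifth type contributes nothing to the last line. Suppose that
\[
\Lambda(x,1)=\gamma x-\beta'(1-x)\qquad\text{and}\qquad\Lambda(1,x)=\gamma x-\beta(1-x)
\]
are both negative. Then $\beta\beta'>0$, so $\gamma>0$ by~\eqref{eq:det}. Using~\eqref{eq:det} again,
\[
\gamma\Lambda(x,x)\ge\Lambda(x,1)\Lambda(1,x)>0.
\]
Thus one of the three values of $\Lambda$ is non-negative.
\end{proof}

\subsection{Cutting all the edges}\label{ssec:stubs}

Fix $q$ and $x$. To keep track of repeated applications of Lemma~\ref{lem:cut}, we consider graphs whose vertices carry \emph{stubs}, each of which is \emph{light} or \emph{heavy}. Let $D_v$ be the number of edges and stubs at $v$, and let $b_v$ be the number of heavy stubs at $v$. The field at $v$ is given by~\eqref{eq:field} with $D_v$ in place of $\deg(v)$, plus $b_v$, plus an independent Bernoulli variable of mean $x$ for each light stub. The \emph{value} of a graph with stubs is
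\[
\Psi=\ex\Phi-\frac{x^2}2\cdot\#\{\text{stubs}\}-x(1-x)\cdot\#\{\text{heavy stubs}\}.
\]
Two light stubs cost $x^2$, and a light and a heavy stub together cost $x$. So Lemma~\ref{lem:cut} says that \emph{any edge can be cut into two stubs, at most one of them heavy, without increasing $\Psi$}. Cutting does not change any $D_v$ and does not decrease any $b_v$. When no edges remain, we have $\Phi=\sum_v(h_v)_+$ and $\Psi=\sum_v\psi_{D_v}(b_v)$, where
\[
\psi_D(b)=q\,\ex\big(b+\Bin(D-b,x)-k_D\big)_+-\frac{Dx^2}2-bx(1-x).
\]
Let
\[
\phi(x)=\psi_d(0)=q\,\ex(\Bin(d,x)-k)_+-\frac{dx^2}2 .
\]
By~\eqref{eq:integral}, $\phi'(x)=d\,(qg(x)-x)$. We have no control over where the heavy stubs end up, but the next lemma shows that this does not matter.

\begin{lem}\label{lem:vertex}
Suppose that $0<x\le qg(x)$. Then $\psi_D(b)\ge\phi(x)$ for all $0\le b\le D\le d+1$. If also $q<1$, then the inequality is strict unless $D=d$ and $b\le1$.
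\end{lem}
\begin{proof}
For $0\le b<d$,
\[
\psi_d(b+1)-\psi_d(b)=(1-x)\Big(q\,\pr\big(b+\Bin(d-1-b,x)\ge k\big)-x\Big).
\]
The probability here is at least $g(x)$, so the difference is non-negative. If $q<1$, then $x<1$, and for $b=1$ the probability exceeds $g(x)$ by $(1-x)\pr(\Bin(d-2,x)=k-1)>0$. This settles the case $D=d$.

Next let $D<d$, and let $\xi,\xi'$ be independent Bernoulli variables of mean $x$. If $D\not\equiv d\pmod2$, then $k_{D+1}=k_D+1$. Since $(y+\xi-1)_+\le y_+$, we get
\[
\psi_D(b)\ge\psi_{D+1}(b)+x^2/2.
\]
If $D\equiv d\pmod 2$, then $k_{D+2}=k_D+1$. Since $(y+\xi+\xi'-1)_+\le y_++\xi\xi'$, we get
\[
\psi_D(b)\ge\psi_{D+2}(b)+(1-q)x^2.
\]
Iterating these two bounds brings us to $D=d$.

Finally, $k_{d+1}=k$. For $b\le d$,
\[
\psi_{d+1}(b)-\psi_d(b)=qx\,\pr\big(b+\Bin(d-b,x)\ge k\big)-\frac{x^2}2\ge qxg(x)-\frac{x^2}2\ge\frac{x^2}2,
\]
and $\psi_{d+1}(d+1)-\psi_{d+1}(d)=(1-x)(q-x)\ge0$.
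\end{proof}

We can now prove~\eqref{eq:bethe}, without assuming regularity.

\begin{prop}\label{prop:bethe}
If $G$ has $n$ vertices and maximum degree at most $d+1$, then the fields~\eqref{eq:field} satisfy
\[
\ex\Phi(G,h)\ge n\max_{0\le x\le1}\phi(x).
\]
\end{prop}
\begin{proof}
As $\Phi\ge0=\phi(0)$, we may assume that $\phi$ attains its maximum at some $x>0$. Then $\phi'(x)\ge0$, that is, $x\le qg(x)$. The value of $G$, with no stubs, is $\ex\Phi(G,h)$. Cut the edges one at a time without increasing the value, and apply Lemma~\ref{lem:vertex} at every vertex.
\end{proof}

\subsection{Short cycles}

Each short cycle makes the preceding argument lose a fixed amount. We detect the loss by comparing the cycle with its double cover.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We first work at $q=q^*$, and recall from~\eqref{eq:bounds} that $q^*<1$. Let $x>0$ attain the infimum in~\eqref{eq:pstar}. Then $\phi(x)=0$ is the maximum of $\phi$, and so $x\le qg(x)<1$. By Lemma~\ref{lem:vertex}, all the $\psi_D(b)$ are non-negative, and there is $\sigma>0$ such that $\psi_D(b)\ge\sigma$ unless $D=d$ and $b\le1$. We will show that $\ex\Phi(G,h)\ge\mu n$ for some $\mu=\mu(d,r,\alpha,\ell)>0$. This suffices: raising $p$ by $c$ changes $\ex\Phi(G,h)$ by at most $2dcn$, and then Lemma~\ref{lem:core} applies for small $c$.

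If at least $\alpha n/2$ vertices have degree other than $d$, then cutting all edges gives $\ex\Phi(G,h)\ge\sigma\alpha n/2$. Otherwise, at least $\alpha n/2$ vertices lie on cycles of length at most $\ell$. Take a maximal family of vertex-disjoint cycles of length at most $\ell$, and let $m$ be its size. Every cycle of length at most $\ell$ meets a member of the family, so $m\ge\alpha n/(2\ell(d+1)^\ell)$. Cut all the edges that do not belong to these $m$ cycles. Call one of the cycles \emph{plain} if each of its vertices now has $D_v=d$ and $b_v\le1$.

\begin{claim}\label{claim:cycle}
Let $C$ be a plain cycle, and let $\widetilde C$ be the cycle of twice the length that covers $C$. Give each vertex of $\widetilde C$ the same stubs as its image, and take independent fields. Then $\ex\Phi(\widetilde C)\le2\,\ex\Phi(C)-\sigma'$, where $\sigma'>0$ depends only on $d$, $r$ and $\ell$.
\end{claim}

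Orient the cycles. Call a vertex $v$ \emph{linked} if $h_v\ge0$ and the first vertex after $v$ whose field differs from $-1$ has a non-negative field. (That vertex may be $v$ itself, after a full turn.) On any cycle,
\[
\Phi=\sum_v(h_v)_++\#\{\text{linked vertices}\}.
\]
Indeed, some maximizer contains all vertices with $h_v\ge0$ and none with $h_v\le-2$. Between two consecutive vertices of these kinds lies a possibly empty run of fields $-1$. This run and its incident edges contribute $1$ if both bordering vertices are in the set, and $0$ otherwise. If all fields are $-1$, both sides of the formula vanish.

Since $2\le k\le d-2$ and $b_v\le1$, each field on $C$ takes each of the values $-1$ and $0$ with probability at least some $\tau=\tau(d,r)>0$. Let $\widetilde v$ lie above $v$. Couple the fields on $\widetilde v$ and the next $|C|-1$ vertices to equal those on $C$. Then $v$ and $\widetilde v$ are both linked or both unlinked, except possibly when $h_v\ge0$ and all other fields on $C$ are $-1$. This event has probability at least $\tau^\ell$. When it occurs, $v$ is linked, but $\widetilde v$ is not if the other vertex above $v$ is initially active, since the field there is then at most $-3$. The claim follows with $\sigma'=p^*\tau^\ell$.

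Now take two disjoint copies of the current graph with stubs. Its value is at most $2\,\ex\Phi(G,h)$. Replace the two copies of each plain cycle $C$ by $\widetilde C$. By Claim~\ref{claim:cycle}, each replacement lowers the value by at least $\sigma'$. Finally, cut all remaining edges. Every vertex then contributes a non-negative amount, and each cycle that was not plain has a vertex contributing at least $\sigma$. Hence $2\,\ex\Phi(G,h)\ge m\min\{\sigma,\sigma'\}$, as required.
\end{proof}

\section{Deterministic propagation}\label{sec:wave}

We turn to the constructions. In this section and the next, we assume that $k\ge2$ and fix $p>p^*$. Choose $\eta>0$ so small that $\lambda=q/q^*+\eta d<1$, and let
\[
f(y)=q\Big[(1-\eta)\,\pr(\Bin(d-1,y)\ge k)+\eta\,\pr(\Bin(d-1,y)\ge k-1)\Big].
\]
The second term accounts for a proportion $\eta$ of \emph{marked} vertices, which may later give up one edge. The function $f$ is continuous and non-decreasing. As $k\ge2$, it satisfies $f(y)\le qg(y)+\eta dy$. By~\eqref{eq:pstar} and~\eqref{eq:integral}, and since $g(y)=O(y^2)$, there is $\delta_0>0$ such that
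\begin{equation}\label{eq:f}
\int_0^xf(y)\,dy\le\frac{\lambda x^2}2\quad\text{for }0\le x\le1,
\qquad\text{and}\qquad f(y)<y\quad\text{for }0<y\le\delta_0.
\end{equation}
Set $f(y)=f(1)$ for $y>1$. Given $w\in\nat$, let $W=\{\pm1,\dots,\pm w\}$, and for a sequence $(x_i)_{i\in\ent}$ write
\[
\bar x_i=\frac1{2w}\sum_{a\in W}x_{i+a}.
\]
The following lemma is a one-sided form of threshold saturation. Its proof adapts the potential function arguments of~\cite{YJNP,KRUwave}.

\begin{lem}\label{lem:wave}
Let $x_i\in[0,1]$ for $i\in\ent$. Suppose that $x_i=0$ for $i\le0$ and that $x_i\le f(\bar x_i)$ for $1\le i\le L$. Then $x_i\le2/\sqrt{(1-\lambda)w}$ for all $i\le L-w^2$.
\end{lem}
\begin{proof}
Replacing $x_i$ by $\max_{l\le i}x_l$ preserves the hypotheses, so we may assume that the sequence is non-decreasing. One of the $w$ indices $m=L-w^2,L-w^2+w,\dots,L-w$ satisfies $x_{m+w}-x_m\le1/w$. Fix such an $m$, and put $z=x_m$ and $z_i=\min\{x_i,z\}$. Then
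\begin{equation}\label{eq:trunc}
z_i\le f(\bar z_i+1/w)\qquad\text{for all }i\in\ent.
\end{equation}
For $i\le m$, this holds because $\bar x_i\le\bar z_i+1/w$. For $i>m$, it holds because $z_i=z_m$ and $\bar z_i\ge\bar z_m$.

The differences $\nabla_i=z_{i+1}-z_i$ are non-negative, finitely many are non-zero, and their sum is $z$. Also $z_i+z_{i+1}=\sum_l\nabla_l(1+\sgn(i-l))$. Hence
\[
\sum_i\frac{z_i+z_{i+1}}2\,(\bar z_{i+1}-\bar z_i)
=\frac1{4w}\sum_{a\in W}\sum_{l,l'}\nabla_l\nabla_{l'}\big(1+\sgn(l'-a-l)\big)=\frac{z^2}2,
\]
as the signs cancel under $(l,l',a)\mapsto(l',l,-a)$. The sequence $\bar z_i$ rises from $0$ to $z$ in steps of at most $1/w$. So by~\eqref{eq:trunc}, $z_i\le z_{i+1}\le f(y+2/w)$ for every $y\in[\bar z_i,\bar z_{i+1}]$. Together with~\eqref{eq:f}, this gives
\[
\frac{z^2}2\le\int_0^zf(y+2/w)\,dy\le\frac{\lambda z^2}2+\frac2w.
\]
Thus $z\le2/\sqrt{(1-\lambda)w}$, and $x_i\le z$ for $i\le L-w^2$.
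\end{proof}

Consider the positions $[L]=\{1,\dots,L\}$, and declare each of the two sides $\{i\le0\}$ and $\{i>L\}$ to be \emph{on} or \emph{off}. For all $t\ge0$, set $x_i^t=0$ on a side that is on, and $x_i^t=1$ on a side that is off. For $i\in[L]$, define
\begin{equation}\label{eq:rec}
x_i^0=1\qquad\text{and}\qquad x_i^{t+1}=f(\bar x_i^t).
\end{equation}
By induction, $x_i^t$ is non-increasing in $t$. Its limit satisfies $x_i=f(\bar x_i)$ for $i\in[L]$.

\begin{cor}\label{cor:wave}
The following hold for the recursion~\eqref{eq:rec}.
\begin{itemize}
\item[(i)] If $w$ is large enough, $L\ge2w^2$ and both sides are on, then $x_i^t\to0$ for all $i\in[L]$.
\item[(ii)] For every $\delta>0$ there are $w$ and $t$ such that, with $L=2w^2+1$, we have $x^t_{w^2+1}\le\delta$ whenever at least one side is on.
\end{itemize}
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:wave} to the limit sequence, or to its mirror image. This gives~(ii) at once. In~(i), the two applications show that $y=\max_ix_i\le\delta_0$ for large $w$. But $y\le f(y)$, so $y=0$ by~\eqref{eq:f}.
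\end{proof}

The recursion describes a random rooted tree $T_i^t$, whose vertices have positions in $\ent$. The root has position $i\in[L]$. A vertex with position outside $[L]$ is a leaf, called a left or right \emph{terminal}. Every other vertex at depth less than $t$ has $d-1$ children, whose positions differ from its own by independent uniform elements of $W$. The vertices that are not terminals are marked with probability $\eta$ and initially active with probability $p$, all independently.

We define the \emph{stuck} vertices from the leaves up. A terminal is stuck if its side is off, and all other vertices at depth $t$ are stuck. Any remaining vertex is stuck if it is initially inactive and has at least $k$ stuck children, or at least $k-1$ if it is marked. By induction on $t$,
\begin{equation}\label{eq:tree}
\pr(\text{the root of $T_i^t$ is stuck})=x_i^t.
\end{equation}

\section{The amplifiers}\label{sec:amp}

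From now on we build graphs of maximum degree at most $d$ and run $\B_j$ on them. Adding edges or vertices can only help this process, and it coincides with $\M_r$ once the graph has been made $d$-regular.

Let $H$ have maximum degree at most $d$. We regard each vertex $v$ as carrying $d-\deg(v)$ unmatched half-edges, called \emph{inputs}. An input is \emph{fed} if it is joined to an active vertex outside $H$. We call $H$ an \emph{$m$-amplifier for $p$} if
\begin{itemize}
\item[(i)] the number of inputs is even and at most $m$;
\item[(ii)] $H$ contains a matching $P$ of at least $m$ edges, called \emph{ports}; and
\item[(iii)] when all inputs are fed, $\B_j(H-P;p)$ activates every vertex with probability at least $1-1/m$.
\end{itemize}
If the event in~(iii) holds, we say that $H$ \emph{works}. This event depends only on the initial states in $H$. Deleting ports creates up to $2m$ free half-edges, at distinct vertices, and these can feed an amplifier with twice as many inputs.

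\begin{prop}\label{prop:amp}
For all sufficiently large $m$, there is an $m$-amplifier for $p$.
\end{prop}
\begin{proof}
Fix $w$ as in Corollary~\ref{cor:wave}(i), and then fix $L\ge2w^2$ such that
\begin{equation}\label{eq:L}
\eta^2(1-\eta)^{2d}(L-1)\ge4w(w+1).
\end{equation}
All asymptotics in this proof are for $N\to\infty$. Take the vertex set $[L]\times W^d\times[N]$. The vertex $(i,a,\nu)$ has position $i$ and carries $d$ half-edges, which \emph{aim} at the positions $i+a_1,\dots,i+a_d$. Whenever $i\in[L]$ and $i'-i\in W$, the number of half-edges at position $i$ that aim at $i'$ is
\[
M=d(2w)^{d-1}N.
\]
For each pair $i,i'\in[L]$ with $0<i'-i\le w$, match the half-edges at $i$ that aim at $i'$ with the half-edges at $i'$ that aim at $i$. Choose these matchings uniformly and independently, and call the resulting multigraph $H$. It has $2wLM/d$ vertices, at least $(L-1)M$ edges, and exactly $w(w+1)M$ inputs.

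Each matching is a bipartite configuration model with degrees at most $d$ and with $M\to\infty$ edges. Such a model is simple with probability bounded away from $0$ (see~\cite{BS} or~\cite[Theorem~6.1]{Janson}). Parallel edges can only arise within one matching, so $H$ is simple with probability at least some constant $\rho>0$ for large $N$.

Mark each vertex independently with probability $\eta$. Let $P$ consist of the edges that form a whole component of the subgraph induced by the marked vertices. If $H$ is simple, each edge belongs to $P$ with probability at least $\eta^2(1-\eta)^{2d}$, and one mark affects $|P|$ by at most $d$. By~\eqref{eq:L} and McDiarmid's inequality, conditional on $H$ being simple, a.a.s.
\begin{equation}\label{eq:ports}
|P|\ge2w(w+1)M.
\end{equation}

\begin{claim}\label{claim:sparse}
There is a constant $\gamma>0$ such that a.a.s.\ $e(S)<6|S|/5$ for every set $S$ with $1\le|S|\le\gamma M$.
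\end{claim}

Take $\gamma\le1/(6d^2)$. Let $|S|=s\le\gamma M$ and $u=\lceil6s/5\rceil$, so that $u\le M/2$. Any $u$ given pairs of half-edges are all matched with probability at most $(2/M)^u$. Thus
\[
\pr(e(S)\ge u)\le\binom{(ds)^2}{u}\Big(\frac2M\Big)^u\le\Big(\frac{6d^2s}M\Big)^{6s/5}.
\]
There are at most $(6wLM/s)^s$ sets of size $s$. So the claim fails with probability at most $\sum_{1\le s\le\gamma M}(C(s/M)^{1/5})^s$, for a constant $C=C(d,w,L)$. This sum is $o(1)$ if $C\gamma^{1/5}\le1/2$, which proves Claim~\ref{claim:sparse}.

Call every half-edge \emph{$0$-stuck}. Call a half-edge at $v$ \emph{$(t+1)$-stuck} if $v$ is initially inactive and at least $k$ of the other half-edges at $v$ are matched to $t$-stuck half-edges. For marked $v$, replace $k$ by $k-1$. Let $Y_t$ be the number of $t$-stuck half-edges.

\begin{claim}\label{claim:local}
There is a constant $t$ such that $\ex Y_t\le\rho\gamma M/10$ for all large $N$.
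\end{claim}

Fix $t$, pick a uniform half-edge at position $i$, and explore $H$ away from it to depth $t$, exposing one matched pair at a time. The partner of a half-edge is uniform among the unexposed half-edges with the appropriate position and aim. Up to an error $O(1/N)$ in total variation, it therefore belongs to a new vertex whose other $d-1$ half-edges have independent uniform offsets in $W$. So the exploration can be coupled with $T_i^t$, with inputs corresponding to terminals and both sides on. By~\eqref{eq:tree}, the chosen half-edge is $t$-stuck with probability $x_i^t+o(1)$. There are $2wLM$ half-edges in all, and Claim~\ref{claim:local} follows from Corollary~\ref{cor:wave}(i).

By Markov's inequality, the conditional mean of $Y_t$, given $H$ and the marks, exceeds $\gamma M/2$ with probability at most $\rho/5$. Hence, for every large $N$, we can fix a simple $H$ and a set of marks for which this conditional mean is at most $\gamma M/2$, and for which~\eqref{eq:ports} and the conclusion of Claim~\ref{claim:sparse} hold. Only the initial states are now random, and each of them affects $Y_t$ by at most $d^{t+1}$. By McDiarmid's inequality, $Y_t\le\gamma M$ with probability at least $1-e^{-cN}$, where $c>0$ does not depend on $N$.

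We show that $H$ works whenever $Y_t\le\gamma M$. Let $S$ be the set of vertices that stay inactive in $H-P$ when all inputs are fed. Let $S_1$ consist of the ends of ports that lie in $S$, and let $S_2=S\setminus S_1$. In $H-P$, each vertex of $S_1$ has at least $k$ neighbours in $S$, and each vertex of $S_2$ has at least $k+1$. The vertices of $S_1$ are marked. By induction on $t$, all half-edges at vertices of $S$ are $t$-stuck, and so $|S|\le Y_t\le\gamma M$.

Let $e'$ be the number of edges of $H-P$ inside $S$. Since $k\ge2$, we have $2e'\ge2|S_1|+3|S_2|$. By the choice of $P$, the set $S_1$ is independent in $H-P$, so also $e'\ge2|S_1|$. Combining these gives $5e'\ge6|S|$. By Claim~\ref{claim:sparse}, $S$ is empty.

Finally, given a large $m$, take the largest $N$ with $w(w+1)M\le m$. Then $|P|\ge m$ by~\eqref{eq:ports}, and $e^{-cN}\le1/m$.
\end{proof}

\section{The sources}\label{sec:sources}

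It remains to feed the first amplifier. An \emph{$m$-source} is a graph $B$ of maximum degree at most $d$ with $m$ distinguished vertices, called \emph{outputs}, each of degree at most $d-1$. It \emph{fires} if $\B_j(B;p)$ activates all its outputs.

Suppose that $H_s$ is a $2^s$-amplifier for $a\le s\le n$, and that the source $B$ has as many outputs as $H_a$ has inputs. We form the \emph{chain} $B,H_a,\dots,H_n$ as follows. Join the outputs of $B$ bijectively to the inputs of $H_a$. For $a\le s<n$, the number of inputs of $H_{s+1}$ is even and at most $2^{s+1}$. Delete half that number of ports from $H_s$, and join their ends bijectively to those inputs.

Each output and each end of a deleted port receives one new edge, so the chain is simple. All vertices of the amplifiers have degree $d$ in it. If $B$ fires and all the $H_s$ work, then the amplifiers become active one after another. If $H_a,\dots,H_n$ are amplifiers for $p$, they all work with probability at least $1-2^{1-a}$.

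\begin{lem}\label{lem:source}
Let $k\ge2$ and $p>p^*$. For every $m\in\nat$ and $\eps>0$, there is an $m$-source that fires with probability at least $1-\eps$.
\end{lem}
\begin{proof}
Let $\pi_m$ be the supremum of the firing probabilities of $m$-sources, and let $\pi=\inf_m\pi_m$. We must show that $\pi=1$.

By Proposition~\ref{prop:amp}, there is $a\ge2$ such that a $2^s$-amplifier $H_s$ for $p$ exists for all $s\ge a$. Form the chain $B,H_a,\dots,H_n$, where $B$ consists of isolated vertices. Delete the ports of $H_n$ and use their ends as outputs. This source has at least $2^{n+1}$ outputs, and it fires with probability at least $p^{2^a}/2$. As $n$ is arbitrary, $\pi>0$.

Next we combine two sources so that either one suffices. Fix $m$ and $0<\delta<\pi$, and take $w$, $L$ and $t$ from Corollary~\ref{cor:wave}(ii). Consider the two scenarios in which exactly one side is on. By~\eqref{eq:tree} and averaging, we can fix the shape, positions and marks of $T=T^t_{w^2+1}$ so that, with probability at least $1-2\delta$ over the initial states, the root is stuck in neither scenario. A vertex that is neither a terminal nor stuck is initially active, or has at least $d-k=j$ children that are not stuck. So a root that is not stuck becomes active once all terminals on the side that is on are active.

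Take $m$ disjoint copies of $T$. Take also two disjoint sources with sufficiently many outputs, each firing with probability at least $\pi-\delta$. Identify the left terminals of all copies with distinct outputs of the first source, and the right terminals with distinct outputs of the second. The roots have degree $d-1$, and we use them as the outputs of a new $m$-source. It fires if at least one of the two old sources fires and no root is stuck in either scenario. Hence
\[
\pi_m\ge1-(1-\pi+\delta)^2-2m\delta.
\]
Letting $\delta\to0$ and taking the infimum over $m$ gives $\pi\ge2\pi-\pi^2$. Since $\pi>0$, we conclude that $\pi=1$.
\end{proof}

The case $k=1$ needs no amplifiers. There, the process disseminates on a $d$-regular graph exactly when no cycle is initially inactive, and it is enough to find graphs with few cycles.

\begin{lem}\label{lem:forest}
Let $q<1/(d-1)$ and $\eps>0$. There are arbitrarily large $d$-regular graphs for which $\sum_Cq^{|C|}\le\eps$, where the sum is over all cycles.
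\end{lem}
\begin{proof}
Let $X_\ell$ count the cycles of length $\ell\ge1$ in the $d$-regular configuration model on an even number $n$ of vertices. For $\ell\le n$,
\[
\ex X_\ell=\frac{(d-1)^\ell}{2\ell}\prod_{i=0}^{\ell-1}\frac{d(n-i)}{dn-2i-1}\le(d-1)^\ell.
\]
As $n\to\infty$, any fixed finite set of the $X_\ell$ converges to independent Poisson variables with means $(d-1)^\ell/(2\ell)$~\cite{Bollobas}.

Put $\theta=q(d-1)<1$, and choose $\ell_0\ge3$ with $\sum_{\ell\ge\ell_0}\theta^\ell\le\eps/4$. Let $\rho>0$ be the limiting probability that $X_\ell=0$ for all $\ell<\ell_0$. Choose $\ell_1>\ell_0$ with $\sum_{\ell\ge\ell_1}\theta^\ell\le\rho\eps/8$. Apply Markov's inequality to the Poisson limit. It shows that, for large $n$, with probability at least $\rho/2$ there is no cycle shorter than $\ell_0$ and $\sum_{\ell<\ell_1}X_\ell q^\ell\le\eps/2$. By Markov's inequality again, $\sum_{\ell\ge\ell_1}X_\ell q^\ell>\eps/2$ with probability at most $\rho/4$. So some outcome is simple and has the required property.
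\end{proof}

We now assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p<p^*$, then $q>q^*$, and so $\max_x\phi(x)>0$ by~\eqref{eq:pstar}. Part~(a) follows from Proposition~\ref{prop:bethe} and Lemma~\ref{lem:core}.

Suppose that $k=1$, so that $q^*=1/(d-1)$. Take $q_n\uparrow q^*$, and use Lemma~\ref{lem:forest} to choose graphs $G_n$ of increasing order with $\sum_Cq_n^{|C|}\le1/n$. For every $p>p^*$, a.a.s.\ no cycle of $G_n$ is initially inactive. This gives~(b), and also~(c) with $E_n=\emptyset$.

Now let $k\ge2$. By Proposition~\ref{prop:amp}, if $p_s$ decreases to $p^*$ slowly enough, then there is a $2^s$-amplifier $H_s$ for $p_s$ for all $s$ from some $s_0\ge2$ onwards. By monotonicity, $H_s$ is also an amplifier for every $p\ge p_s$.

Any chain $B,H_a,\dots,H_n$ can be made $d$-regular, because only vertices of $B$ lack edges. If the number of missing half-edges is odd, then $d$ is odd, and we first add an isolated vertex to make that number even. Pair up the missing half-edges. For each pair, add a copy of $K_{d+1}$ minus an edge, and join its two vertices of degree $d-1$ to the two half-edges. Call the resulting graph $G(B,a,n)$. Let $B'$ be the set of its vertices outside the amplifiers, and note that $|B'|$ does not depend on $n$.

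For~(b), let $B$ consist of isolated vertices, and take the graphs $G(B,s_0,n)$ for $n\ge s_0$. Given $p>p^*$, choose $s_1\ge s_0$ with $p_{s_1}\le p$. With a positive probability that does not tend to $0$ with $n$, all vertices of $B'$ and of the $H_s$ with $s<s_1$ are initially active. Independently, the $H_s$ with $s\ge s_1$ all work with probability at least $1/2$. When both events occur, the process disseminates.

For~(c), let $a\ge s_0$. By Lemma~\ref{lem:source}, there is a source $B_a$, with as many outputs as $H_a$ has inputs, that fires at density $p_a$ with probability at least $1-1/a$. Choose $n(a)$ so large that $G_a=G(B_a,a,n(a))$ has more vertices than the previous graph in the sequence and satisfies $\omega(|V(G_a)|)\ge|B_a'|$. Put $E_a=B'_a$. If $p>p^*$, then $p\ge p_a$ for all large $a$. For such $a$, every vertex outside $E_a$ becomes active with probability at least $1-1/a-2^{1-a}$, which tends to $1$.
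\end{proof}

\end{document}
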